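# A short proof of the uniform boundary Harnack inequality on the Sierpiński triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kaleta–Kwaśnicki boundary Harnack inequality for the α-stable process on the Sierpiński triangle, in arbitrary open sets. A good-λ argument extends the usual exit time estimate from fixed times to stopping times. Stopping at the first long jump then gives one two-sided inequality, and two choices of its parameters prove the theorem. The proof uses no generator, cutoff function, Green function, Poisson kernel, Harnack inequality or box method. It covers every $\alpha\in(0,d_w)$, not only $\alpha\in(0,1)$.

## 1. The theorem

Let $F\subset\mathbb R^2$ be the infinite Sierpiński triangle. Put $d=\log 3/\log 2$ and $d_w=\log 5/\log 2$, and let $\mu$ be the normalized $d$-dimensional Hausdorff measure on $F$. We write $B(x,r)$ for the open Euclidean ball in $F$.

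Fix $\alpha\in(0,d_w)$. The *α-stable process* is $X_t=Z(Y_t)$. Here $Z$ is the Brownian motion on $F$, and $Y$ is an independent subordinator with $\mathbf E e^{-\lambda Y_t}=\exp(-t\lambda^{\alpha/d_w})$. The process $X$ is strong Markov, with càdlàg paths and infinite lifetime.

Put $\tau_U=\inf\{t\ge0:X_t\notin U\}$. A measurable function $f:F\to[0,\infty)$ is *regular α-harmonic* in an open set $D$ if $f(x)=\mathbf E^xf(X_{\tau_U})$ for every open $U\subseteq D$ and every $x\in U$.

**Theorem 1.** *Let $0<\alpha<d_w$. Let $K$ be the union of two adjacent cells of $F$ with common vertex $x_0$, and let $K'$ be the union of the two cells of half the size with common vertex $x_0$. There is $C=C(\alpha)$ with the following property. If $D\subseteq F$ is any open set, and $f,g\ge0$ are regular α-harmonic in $D$ and vanish on $K\setminus D$, then*
$$f(x)g(y)\le C f(y)g(x),\qquad x,y\in D\cap K'.$$
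*Unless $g$ vanishes identically on $D\cap K'$, it is strictly positive there, and so $f(x)/g(x)\le Cf(y)/g(y)$.*

For $\alpha<1$ this is the main theorem of Kaleta and Kwaśnicki [9].

### Previous proofs

Bogdan, Stós and Sztonyk [4] treated the case where $D$ is a union of cells and $\alpha\in(0,1)\cup(d,d_w)$. For arbitrary $D$, the proof in [9] follows the Euclidean argument of Bogdan, Kulczycki and Kwaśnicki [2]. It has two substantial ingredients.

* An *escape estimate* bounds the probability of leaving a ball no later than leaving $D$ by the mean exit time. It is proved with a cutoff function built from biharmonic splines.
* A *local supremum estimate* bounds $f$ by a weighted integral of $f$. It rests on the Poisson kernel estimates of [4], which force $\alpha<1$.

Bogdan, Kumagai and Kwaśnicki [3] obtained all $\alpha\in(0,d_w)$ as part of a general theorem. They use duality, Green function bounds and cutoff functions in the domain of the generator, and they regularize harmonic measure with a multiplicative functional.

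The proof with the fewest prerequisites that I know is due to Cao and Chen [7]. Their theorem is much more general than Theorem 1. It needs only bounds on the jump kernel and on the distribution of exit times from balls. They obtain the escape estimate [7, Proposition 3.1] by a box method.

Two other approaches are related. Chen and Wang [8] combine that escape estimate with duality and Green functions to treat processes that may have a diffusion part. Ros-Oton and Serra [11] give a short Euclidean argument, which quotes the local supremum estimate from [6], uses smooth bump functions, and gives a constant that depends on $D$.

### What is new

The statement of Theorem 1 is contained in [3] and [7]. The contribution here is the proof, which starts from the same kind of elementary input as [7] and makes two simplifications.

1. The escape estimate is proved for *every* stopping time, by one recursion between the radii $r$ and $r/4$ around the starting point (Lemma 2). This replaces the splines, the bump functions and the box method.
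2. In this form the estimate applies to the process stopped at its first long jump. The result is a single inequality (Lemma 4) that yields the local supremum estimate and both boundary estimates. No separate construction is needed for the supremum estimate. The upper and lower bounds contain the same expected time and the same integral, so no further comparison is needed.

Several devices are borrowed. The recursion is a good-λ inequality in the style of Burkholder and Gundy [5]. Separating the long jumps is a classical idea; see Meyer [10]. Absorbing a weighted supremum is standard in elliptic regularity; see [6] for a nonlocal version. The idea of proving the theorem through an approximate factorization is taken from [2].

## 2. Three standard facts

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\alpha$ unless stated otherwise. We write $a\asymp b$ for $cb\le a\le Cb$.

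Besides the strong Markov property, we use only the following facts. They hold for all $x\in F$ and $r,t>0$.

**(A) Volume.** $\mu(B(x,r))\asymp r^d$.

**(B) Lévy system.** There is a kernel $J(y,z)\asymp|y-z|^{-d-\alpha}$ such that, for every stopping time $S$ and every measurable $\Phi\ge0$ vanishing on the diagonal,
$$\mathbf E^x\sum_{0<u\le S}\Phi(X_{u-},X_u)=\mathbf E^x\int_0^S\!\!\int_F\Phi(X_u,z)J(X_u,z)\,\mu(dz)\,du .$$

**(C) Exit before a fixed time.** $\mathbf P^x(\tau_{B(x,r)}\le t)\le Ctr^{-\alpha}$.

Fact (A) says that $F$ is a $d$-set. The appendix recalls how (B) and (C) follow from the definition of $X$.

Summing over annuli, (A) gives
$$\int_{|z-y|>\rho}J(y,z)\,\mu(dz)\asymp\rho^{-\alpha},\qquad y\in F,\ \rho>0. \tag{1}$$
Let
$$\sigma_\rho=\inf\{t>0:|X_t-X_{t-}|>\rho\}$$
be the time of the first jump longer than $\rho$. A càdlàg path has only finitely many such jumps in bounded time. Hence $\sigma_\rho>0$, and the infimum is attained when it is finite.

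Apply (B) with $\Phi(y,z)=\mathbf 1_{\{|y-z|>\rho\}}$, first up to time $\sigma_\rho$, when the sum is at most $1$, and then up to an arbitrary stopping time $S$. By (1),
$$\mathbf E^x\sigma_\rho\le C\rho^\alpha,\qquad \mathbf P^x(\sigma_\rho\le S)\le C\rho^{-\alpha}\,\mathbf E^xS. \tag{2}$$

## 3. From fixed times to stopping times

**Lemma 2.** *For every stopping time $S$, every $x\in F$ and every $r>0$,*
$$\mathbf P^x(\tau_{B(x,r)}\le S)\le Cr^{-\alpha}\,\mathbf E^xS .$$

*Proof.* We may assume $\mathbf E^xS<\infty$. Write $\tau_r=\tau_{B(x,r)}$ and $p(r)=\mathbf P^x(\tau_r\le S)$. For any $t>0$,
$$p(r)\le\mathbf P^x(S>t)+\mathbf P^x(\sigma_{r/4}\le S)+\mathbf P^x(\tau_r\le S\le t,\ S<\sigma_{r/4}).$$

On the last event we have $\tau_{r/4}\le S<\sigma_{r/4}$, so the point $y=X_{\tau_{r/4}}$ satisfies $|y-x|\le r/4+r/4$. Since $\tau_r\le t$, the process restarted at $\tau_{r/4}$ leaves $B(y,r/2)$ within time $t$. The event $\{\tau_{r/4}\le S\}$ is determined at time $\tau_{r/4}$. Therefore the strong Markov property and (C) bound the last probability by $C_0tr^{-\alpha}p(r/4)$, with $C_0=C_0(\alpha)$.

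We bound the other two terms by Markov's inequality and (2), and get
$$p(r)\le(t^{-1}+Cr^{-\alpha})\,\mathbf E^xS+C_0\,t\,r^{-\alpha}p(r/4).$$
Take $t=(r/4)^\alpha/(2C_0)$. Then $h(r)=r^\alpha p(r)$ satisfies
$$h(r)\le C\,\mathbf E^xS+\tfrac12h(r/4)\qquad\text{for all } r>0 .$$
Since $h(r)\le r^\alpha$, iteration gives $h(r)\le2C\,\mathbf E^xS$. ∎

## 4. Factorization

**Theorem 3.** *Let $0<\kappa<1$, let $\Omega=B(x_0,R)$ be any ball, and let $D\subseteq\Omega$ be open. There is a function $s:D\cap B(x_0,\kappa R)\to(0,\infty)$ with the following property. Suppose that $f\ge0$ satisfies*
$$f(y)=\mathbf E^yf(X_{\tau_D})\ \text{ for }y\in D,\qquad f=0\ \text{ on }\Omega\setminus D. \tag{3}$$
*Then, for $x\in D\cap B(x_0,\kappa R)$,*
$$f(x)\asymp s(x)\Lambda(f),\qquad\text{where}\quad \Lambda(f)=\int_F\frac{f(z)\,\mu(dz)}{(R+|z-x_0|)^{d+\alpha}} . \tag{4}$$
*The constants in (4) depend only on $\alpha$ and $\kappa$.*

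Facts (A)–(C) keep their form and their constants if we divide distances by $R$, the measure by $R^d$ and time by $R^\alpha$. So we may assume $R=1$. Put
$$\delta(x)=1-|x-x_0|,\qquad w(z)=(1+|z-x_0|)^{-d-\alpha},\qquad \Lambda=\Lambda(f)=\int_F fw\,d\mu .$$

Since $\Omega$ has diameter at most $2$, we have $\tau_D\le\sigma_2<\infty$ almost surely. The first identity in (3) holds trivially for $y\notin D$. Thus the strong Markov property gives $f(x)=\mathbf E^xf(X_S)$ for every stopping time $S\le\tau_D$.

**Lemma 4.** *Let $f\ge0$ be bounded and satisfy (3). For $x\in D$ and $0<\rho\le r\le\delta(x)/4$, put*
$$S=\tau_D\wedge\tau_{B(x,r)}\wedge\sigma_\rho,\qquad m=\sup_{|z-x|\le2r}f(z).$$
*Then*
$$c\,(\Lambda-Cr^dm)\,\mathbf E^xS\ \le\ f(x)\ \le\ C\,(\rho^{-d-\alpha}\Lambda+r^{-\alpha}m)\,\mathbf E^xS . \tag{5}$$

*Proof.* Write $f(x)=I_1+I_2$, where
$$I_1=\mathbf E^x[f(X_S);\,S<\sigma_\rho],\qquad I_2=\mathbf E^x[f(X_S);\,S=\sigma_\rho].$$

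If $S<\sigma_\rho$, then $|X_S-x|\le r+\rho\le2r$, so $X_S\in\Omega$ and $f(X_S)\le m$. If in addition $S<\tau_{B(x,r)}$, then $S=\tau_D$, so $X_S\in\Omega\setminus D$ and $f(X_S)=0$. By Lemma 2,
$$0\le I_1\le m\,\mathbf P^x(\tau_{B(x,r)}\le S)\le Cr^{-\alpha}m\,\mathbf E^xS .$$

By (B) with $\Phi(y,z)=f(z)\mathbf 1_{\{|y-z|>\rho\}}$,
$$I_2=\mathbf E^x\int_0^S\!\!\int_{|z-X_u|>\rho}f(z)J(X_u,z)\,\mu(dz)\,du .$$
For $u<S$ the point $y=X_u$ lies in $B(x,r)\subseteq\Omega$. If $|z-y|>\rho$, then
$$|z-y|\le1+|z-x_0|\le2+|z-y|\le3|z-y|/\rho ,$$
and therefore $c\,w(z)\le J(y,z)\le C\rho^{-d-\alpha}w(z)$.

So the inner integral is at most $C\rho^{-d-\alpha}\Lambda$. Its domain contains $\{z:|z-x|>2r\}$. Hence, by $w\le1$ and (A), it is at least
$$c\int_{|z-x|>2r}fw\,d\mu\ge c\,(\Lambda-Cr^dm).$$
Adding the bounds for $I_1$ and $I_2$ gives (5). ∎

*Proof of Theorem 3.* Suppose first that $f$ is bounded. We use (5) twice.

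**First choice: $\rho$ much smaller than $r$.** Let $M=\sup_\Omega\delta^df$, which is finite. For $x\in D$ take $r=\delta(x)/4$ and $\rho=\varepsilon r$, where $0<\varepsilon\le1$.

If $|z-x|\le2r$, then $\delta(z)\ge2r$. Hence $m\le(2r)^{-d}M$. Also $\mathbf E^xS\le C\rho^\alpha$ by (2). The upper bound in (5) now gives
$$\delta(x)^df(x)\le C_1(\varepsilon^{-d}\Lambda+\varepsilon^\alpha M),$$
with $C_1=C_1(\alpha)$. The same holds on $\Omega\setminus D$, where $f=0$. Choose $\varepsilon$ with $C_1\varepsilon^\alpha\le\frac12$ and take the supremum over $x\in\Omega$. This gives
$$M\le C\Lambda. \tag{6}$$

**Second choice: $\rho=r$, small and fixed.** Let $x\in D\cap B(x_0,\kappa)$ and $\rho=r\le(1-\kappa)/4$.

If $|z-x|\le2r$, then $\delta(z)\ge(1-\kappa)/2$. So (6) gives $m\le C_2\Lambda$, with $C_2=C_2(\alpha,\kappa)$ independent of $r$. Fix $r=r(\alpha,\kappa)$ so small that the term $Cr^dm$ in (5) is at most $\Lambda/2$. Then (5) reads
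$$f(x)\asymp\Lambda\,s(x),\qquad s(x):=\mathbf E^x\big[\tau_D\wedge\tau_{B(x,r)}\wedge\sigma_r\big],$$
with constants depending only on $\alpha$ and $\kappa$. The function $s$ does not depend on $f$. It is finite by (2), and it is positive because $D$ is open and the paths are right-continuous. This proves (4) for bounded $f$.

For general $f$, put $f_n(y)=\mathbf E^y[(f\wedge n)(X_{\tau_D})]$ for $y\in F$. This function is bounded and equals $f\wedge n$ off $D$, so it satisfies (3). By monotone convergence, $f_n\uparrow f$ and $\Lambda(f_n)\uparrow\Lambda(f)$. Hence (4) passes to the limit. ∎

## 5. Proof of Theorem 1

Let $\ell$ be the side length of the two cells forming $K$. Put $R=\sqrt3\,\ell/2$ and $\Omega=B(x_0,R)$.

The cells of side $\ell$ lie in triangles of a triangular lattice of mesh $\ell$, and exactly two of these cells have $x_0$ as a vertex. Any lattice triangle without the vertex $x_0$ is at distance at least $R$ from $x_0$. Hence $\Omega\subseteq K$. Also $K'\subseteq B(x_0,2R/3)$, because $\ell/2<2R/3$.

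Both $f$ and $g$ satisfy (3) for the open set $D\cap\Omega$. Theorem 3 with $\kappa=2/3$ gives, for $x,y\in D\cap K'$,
$$f(x)g(y)\asymp s(x)s(y)\Lambda(f)\Lambda(g)\asymp f(y)g(x),$$
with constants depending only on $\alpha$. By (4), $g$ is strictly positive on $D\cap K'$ if $\Lambda(g)>0$, and vanishes there otherwise. ∎

**Remark.** Sections 3 and 4 use neither the symmetry of $X$ nor the cell structure of $F$. So the same argument proves Theorem 3 for any conservative Hunt process on a metric measure space satisfying (A)–(C). Examples are the stable processes on unbounded Sierpiński carpets and the isotropic stable processes on $\mathbb R^n$.

## Appendix: facts (B) and (C)

Both follow from the Barlow–Perkins estimate [1] for the transition density $q_u$ of $Z$. It states that, for all $u>0$ and $y,z\in F$, the density $q_u(y,z)$ is bounded above and below by expressions of the form
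$$C\,u^{-d/d_w}\exp\!\Big(-c\,\big(|y-z|^{d_w}/u\big)^{1/(d_w-1)}\Big), \tag{7}$$
with different constants in the two bounds.

**Fact (B).** The Lévy measure of $Y$ is $\nu(du)=c\,u^{-1-\alpha/d_w}du$. Put $J(y,z)=\int_0^\infty q_u(y,z)\,\nu(du)$. By (7), the substitution $u=|y-z|^{d_w}v$ gives $J(y,z)\asymp|y-z|^{-d-\alpha}$, and hence (1).

Suppose first that $\Phi$ is bounded and vanishes when $|y-z|\le\eta$, for some $\eta>0$. Since $Z$ is continuous, $X_{u-}=Z(Y_{u-})$. Conditioning on $Y$ and using the compensation formula for its jumps, we get
$$\mathbf E^x\sum_{0<u\le t}\Phi(X_{u-},X_u)=\mathbf E^x\int_0^t\!\!\int_0^\infty\Phi\big(Z(Y_u),Z(Y_u+v)\big)\,\nu(dv)\,du .$$
By the Markov property of $Z$, this is (B) for $S=t$. Both sides are finite by (1). By the Markov property of $X$, the sum minus the integral in (B), as a function of $t$, is then a martingale. Optional stopping at $S\wedge n$ and monotone convergence give (B) for general $S$ and $\Phi$.

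**Fact (C).** By (7) and (A), $\mathbf E^y|Z_u-y|^{d_w}\le Cu$. Hence
$$\mathbf P^y(|Z_u-y|\ge r)\le\min(1,Cur^{-d_w})\le C\big(1-e^{-ur^{-d_w}}\big).$$
Substituting $u=Y_t$ and taking expectations gives
$$\mathbf P^y(|X_t-y|\ge r)\le C\big(1-e^{-tr^{-\alpha}}\big)\le Ctr^{-\alpha}.$$
If $\tau=\tau_{B(x,r)}\le t$, then $|X_t-x|\ge r/2$ or $|X_t-X_\tau|\ge r/2$. By the strong Markov property,
$$\mathbf P^x(\tau\le t)\le2\sup_{y\in F,\ u\le t}\mathbf P^y(|X_u-y|\ge r/2)\le Ctr^{-\alpha}.$$
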